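\documentclass[10pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\opn}[1]{\operatorname{#1}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OC}{\mathcal{O}_{\mathbb{C}_p}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\qq}{\mathfrak{q}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The growth of $p$-adic $L$-functions for $\mathrm{GSp}(4)\times\mathrm{GL}(2)$}
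\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the four-variable $p$-adic $L$-function for $\mathrm{GSp}(4)\times\mathrm{GL}(2)$ of Graham and Rockwood is tempered of order $2h$, where $h$ is the Klingen slope. In particular, it is a measure whenever the Siegel family is Klingen-ordinary. We give examples in which the order is exactly $2h$; these disprove the expected bound $h$, and also the previously stated bound $h+2$. For a single pair of automorphic representations unramified at $p$, in the same range of weights, we construct $p$-adic $L$-functions with the growth predicted by Panchishkin and Perrin-Riou for every refinement, with no condition on the slopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At a non-ordinary prime, a $p$-adic $L$-function is in general an unbounded distribution, and its order of growth decides whether it is determined by the values it interpolates. For a modular form the order is at most the slope, by Amice--V\'elu and Vi\v{s}ik \cite{AV,Vishik}. For a Rankin--Selberg convolution it is governed by twice the slope of the form of larger weight \cite{My} (see also \cite{FO}). In general, Panchishkin \cite{Pan94} and Perrin-Riou \cite{PR} predict a bound which is the difference between a sum of Frobenius slopes and a sum of Hodge numbers.

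For $\opn{GSp}_4\times\opn{GL}_2$, with the $\opn{GL}_2$-weight small (``region (f)''), Loeffler, Pilloni, Skinner and Zerbes \cite{LPSZ} constructed a $p$-adic measure for Klingen-ordinary Siegel forms. Loeffler and Zerbes \cite{LZ} constructed a three-variable function in Coleman families, and Graham and Rockwood \cite{GR} added the cyclotomic variable, assuming that both the Siegel and the Klingen slopes are small. Theorem B of \cite{GR} asserts that the specialisation of their function at a classical point has growth $\leq h+2$, where $h$ is the Klingen slope. They leave the optimal bound open, and expect it to be $h$.

In this article we show that the optimal bound is $2h$. We prove it uniformly over the whole family, and we show that it is attained. Thus the bound $h+2$ can be improved when $h<2$, and it is false in general when $h>2$. For a fixed pair of representations our method needs no classicality theorem, so it also removes all slope and regularity hypotheses from the construction of the $p$-adic $L$-function.

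\begin{remark}
There are other constructions in the region where the $\opn{GL}_2$-weight is of intermediate size, due to Loeffler--Rivero \cite{LR} and Liu \cite{ZLiu}. We do not consider that region here.
\end{remark}

\subsection{Statement of main results}

Let $\pi$ be a unitary cuspidal automorphic representation of $\opn{GSp}_4(\mathbb{A})$ which is globally generic, non-CAP, and discrete series of weight $(k_1,k_2)$ at infinity, with $k_1\geq k_2\geq3$. Yoshida lifts are allowed. Let $\sigma$ be the unitary representation generated by a cuspidal newform of weight $c\geq1$. We assume that
\[
d:=k_1-k_2-c+1\geq0 .
\]
The critical points of the completed degree $8$ $L$-function $\Lambda(\pi\times\sigma,\chi,s)$ are then $s_j=j+\frac{1-d}{2}$ for $0\leq j\leq d$. This function is entire, since a Yoshida constituent of $\pi$ has weight greater than $c$.

Let $p$ be an odd prime at which $\pi$ and $\sigma$ are unramified. Let $\theta_1,\dots,\theta_4$ be the Satake parameters of $\pi_p$, in any order such that $\theta_1\theta_4=\theta_2\theta_3$, and let $\xi_1,\xi_2$ be those of $\sigma_p$. The Hecke parameters are $\alpha_i=p^{(k_1+k_2-3)/2}\theta_i$ and $\mathfrak{a}_k=p^{(c-1)/2}\xi_k$.

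\subsubsection{Arbitrary refinements}
A \emph{refinement} is a four-element subset $T\subset\{1,2,3,4\}\times\{1,2\}$. We set
\[
h_T:=\sum_{(i,k)\in T}v_p(\alpha_i\mathfrak{a}_k)-2(k_2+c-3).
\]
The subtracted term is the sum of the four smallest Hodge numbers, so $h_T$ is the order of growth predicted in \cite{Pan94,PR}. We call $T$ a \emph{Klingen refinement} if $T=\{1,2\}\times\{1,2\}$ for one of the allowed orderings. In this case
\[
h_T=2h,\qquad\text{where } h:=v_p(\alpha_1\alpha_2)-(k_2-2)\text{ is the Klingen slope.}
\]
For a Dirichlet character $\chi$ of conductor $p^n$, with Gauss sum $G(\chi)$, put
\[
e_T(j,\chi):=\begin{cases}\displaystyle\prod_{(i,k)\in T}\Big(1-\frac{p^{s_j-1}}{\theta_i\xi_k}\Big)\prod_{(i,k)\notin T}\Big(1-\frac{\theta_i\xi_k}{p^{s_j}}\Big)&\text{if }n=0,\\[3ex]
\displaystyle G(\chi^{-1})^{-4}\prod_{(i,k)\in T}\Big(\frac{p^{s_j}}{\theta_i\xi_k}\Big)^{n}&\text{if }n\geq1.\end{cases}
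\]
Fix test data at the set $S$ of ramified primes as in \cite[\S5.3]{GR}, and let $\mathcal{Z}_S(j,\chi)$ be the resulting product of normalised local zeta integrals \cite[\S5.4.1]{GR}. We say that a distribution $\mu$ on $\Zp^\times$ has the \emph{interpolation property for $T$} if there is a period $\Omega\in\mathbb{C}^\times$ such that
\begin{equation}\label{Interp}
\mu(z^j\chi)=\mathcal{Z}_S(j,\chi)\cdot e_T(j,\chi)\cdot\frac{\Lambda(\pi\times\sigma,\chi^{-1},s_j)}{\Omega}
\end{equation}
for all $0\leq j\leq d$ and all $\chi$ of $p$-power conductor. For a Klingen refinement this is the formula of \cite[Theorem A]{GR}, with the cyclotomic variable normalised as in the body of that paper.

\begin{theoremx}\label{ThmA}
For every refinement $T$, there exists a distribution $L_{p,T}\in\mathscr{D}^{\opn{la}}(\Zp^\times,\Cp)$ of growth $\leq h_T$ with the interpolation property for $T$. If $h_T<d+1$, it is uniquely determined by these properties and $\Omega$.
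\end{theoremx}

\subsubsection{Coleman families}
Suppose now that $\pi$ and $\sigma$ are equipped with $p$-stabilisations satisfying the hypotheses of \cite[Theorem A]{GR}. That is, $\pi_p$ and $\sigma_p$ are $p$-regular, $v_p(\alpha_1)<k_2-2$, $v_p(\alpha_1\alpha_2)<k_1-1$, and the Galois representation of $\sigma$ is not locally split at $p$ (if $c\geq2$), or $\sigma$ has no real multiplication by a field in which $p$ splits (if $c=1$). Let
\[
\mathscr{L}_p\in\mathscr{D}^{\opn{la}}(\Zp^\times,\mathscr{O}_{U\times V})
\]
be the $p$-adic $L$-function of \emph{loc.\ cit.}\ for the Coleman families through $\pi$ and $\sigma$. Here $U\times V$ is a sufficiently small polydisc around $(k_1,k_2,c)$ in weight space; in particular, the Klingen slope is constant on it.

\begin{theoremx}\label{ThmB}
The $\mathscr{O}_{U\times V}$-valued distribution $\mathscr{L}_p$ has growth $\leq2h$. In particular:
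\begin{enumerate}
\item if $\pi$ is Klingen-ordinary, then $\mathscr{L}_p$ is a bounded measure, even if $\pi$ is not Siegel-ordinary;
\item at each classical point with $2h<d+1$, the specialisation of $\mathscr{L}_p$ is the distribution of Theorem \ref{ThmA}.
\end{enumerate}
\end{theoremx}

\subsubsection{Optimality}

\begin{theoremx}\label{ThmC}
\begin{enumerate}
\item Suppose that $\alpha_3=-\alpha_2$, $\mathfrak{a}_1+\mathfrak{a}_2\neq0$, $d\geq2$ and $\mathcal{Z}_S(d,1)\neq0$. Let $\mu_+$ and $\mu_-$ be distributions with the interpolation property for $\{1,2\}\times\{1,2\}$ and $\{1,3\}\times\{1,2\}$ respectively. If $r<d+1$, then $\mu_+$ and $\mu_-$ do not both have growth $\leq r$.
\item For each $h\in\{\frac32,\frac52,\frac72,\dots\}$ there is a $p$-stabilised pair $(\pi,\sigma)$ of Klingen slope $h$, with $p=5$, which satisfies the hypotheses of Theorem \ref{ThmB}, and for which neither $\mathscr{L}_p$ nor its specialisation at $(\pi,\sigma)$ has growth $\leq r$ for any $r<2h$.
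\end{enumerate}
\end{theoremx}

\begin{remark}
For $h\geq\frac52$, these pairs are counterexamples to \cite[Theorem B]{GR}; see Remark \ref{GapRemark}. We use the constructions of \cite[\S\S2--6, Appendix A]{GR}, which do not depend on that theorem.
\end{remark}

\begin{remark}
We do not prove that the order is exactly $2h$ for every pair $(\pi,\sigma)$. Also, when $h_T\geq d+1$ the distribution in Theorem \ref{ThmA} is not unique. This is always the case when $T$ is not a Klingen refinement (Lemma \ref{OtherSlopes}).
\end{remark}

\subsection{Method of proof}

By \cite{LPSZ}, the moments of the $p$-adic $L$-function on $a+p^n\Zp$ are obtained by restricting a class $\eta$ in the coherent $\opn{H}^2$ of the Siegel threefold to a product of modular curves, and pairing it with a cusp form and a nearly holomorphic Eisenstein series. This Eisenstein series has level $p^{2n}$. As in Panchishkin's method for $\opn{GL}_2$ \cite{Pan03}, one must therefore divide $2n$ times by the Klingen eigenvalue, and this is the origin of the exponent $2h$. The problem is to show that nothing more is lost. There are three steps.
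\begin{itemize}
\item The $q$-expansion of a nearly holomorphic form of level $p^m$ bounds its values at all points of good reduction, uniformly in $m$, for a suitable lattice in de Rham homology (Proposition \ref{Bernstein}).
\item Every cuspidal class $\eta$, whatever its slope, is supported in a tube around a line in the flag variety (Lemma \ref{Support}). This kind of argument is taken from higher Coleman theory \cite{BP}, and rests on \cite{Scholze}. Near this tube, all the lattices involved can be compared by linear algebra.
\item The Serre trace is integral on classes with integral coefficients, at every level (Lemma \ref{Trace}). So pointwise bounds give bounds for the periods.
\end{itemize}
For Theorem \ref{ThmB} we apply the same steps to the family of classes constructed in \cite{GR}. For Theorem \ref{ThmC} we compare two refinements whose eigenvalues differ by a sign, a device familiar from Pollack's work \cite{Pollack} on supersingular modular forms.

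\subsection{Notation}\label{NotationSec}

\begin{itemize}
\item We fix isomorphisms $\mathbb{C}\cong\overline{\mathbb{Q}}_p$ and $\Zp(1)\cong\Zp$ over $\Cp$. Unless otherwise stated, $|\cdot|$ is the $p$-adic absolute value. Varieties are taken over a sufficiently large finite extension $L/\Qp$, and the constants in our estimates do not depend on $L$. We write $\mathcal{X}$ for the adic space of a variety $X$.
\item For $a\in\Zp^\times$, $n\geq1$ and $j\geq0$, let $\phi_{a,n,j}(z)$ be equal to $(z-a)^j$ on $a+p^n\Zp$ and to $0$ elsewhere. A distribution $\mu$ with values in a Banach space has \emph{growth $\leq r$} if its norm on $n$-analytic functions is $O(p^{rn})$. Equivalently, there is a constant $C$ such that
\begin{equation}\label{Growth}
|\mu(\phi_{a,n,j})|\leq Cp^{n(r-j)}\quad\text{for all }a,n,j.
\end{equation}
\item Let $r\geq0$. A linear map on locally polynomial functions of degree $\leq d$ which satisfies \eqref{Growth} for $j\leq d$ extends to a distribution of growth $\leq r$, and the extension is unique if $r<d+1$. For $r<d+1$ this is \cite[Th\'eor\`eme II.3.2]{Colmez}. For $r\geq d+1$, one declares the extension to vanish on the elements of degree $>d$ in the wavelet basis of \cite[Th\'eor\`eme I.5.14]{Colmez}.
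\item We set $(r_1,r_2)=(k_1-3,k_2-3)$ and $(t_1,t_2)=(d,c-1)$, so that $t_1+t_2=r_1-r_2$.
\end{itemize}

\section{Nearly holomorphic modular forms}

In this section we bound the values of nearly holomorphic forms in terms of their $q$-expansions, and we estimate the $q$-expansions of the Eisenstein series.

\subsection{Lattices}\label{LatticeSec}

Let $A$ be a principally polarised abelian variety over $\overline{\mathbb{Q}}_p$. Let $\HH(A)$ be its first de Rham homology and $y\mapsto\bar y$ the projection to $\Lie(A)$, with scalars extended to $\Cp$. We identify these spaces along quasi-isogenies. The canonical extensions over an integral toroidal compactification of level prime to $p$ define lattices $\HH^+(A)$ and $\Lie^+(A)$. We use the following standard facts.
\begin{itemize}
\item[(L1)] $\HH^+(A)$ is self-dual and surjects onto $\Lie^+(A)$, and every isogeny $A\to A'$ maps $\HH^+(A)$ into $\HH^+(A')$. For degenerating $A$, see \cite[Chapters III, VI]{FC} and \cite[\S1.3]{MP}.
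\item[(L2)] The Hodge--Tate sequence embeds $\Lie(A)$ in $T_pA\otimes\Cp$. The lattice $\Lie^{\opn{HT}}(A):=\Lie(A)\cap(T_pA\otimes\OC)$ satisfies $\Lie^+\subset\Lie^{\opn{HT}}\subset p^{-1}\Lie^+$. The first inclusion is an equality in the ordinary case, which includes Tate curves. See \cite{Fargues} and \cite[\S1]{PS}.
\end{itemize}

Let $E$ be an elliptic curve with a cyclic subgroup $Q$ of order $p^m$. For $0\leq i\leq m$, we put $E^{(i)}=E/Q[p^i]$, and we let $|\cdot|_i$ be the norm on $\Lie(E)$ with unit ball $\Lie^+(E^{(i)})$. A basis $(e,e')$ of $T_pE$ determines such a subgroup, with $T_pE^{(i)}=\langle p^{-i}e,e'\rangle$. If $\Lie(E)$ is spanned by
\[
\ell=e+xe',
\]
we call $x$ the \emph{Hodge--Tate coordinate} of $E$. If $x\in p^m\OC$, then $p^{-i}\ell$ generates $\Lie^{\opn{HT}}(E^{(i)})$ for $0\leq i\leq m$.

\subsection{Values and \texorpdfstring{$q$}{q}-expansions}

Fix $M\geq3$ prime to $p$. Let $X(M)$ be the compact modular curve of full level $M$, and let $X(M;p^m)$ be its cover of level $\Gamma_0(p^m)$, for $m\geq1$. A cusp is \emph{multiplicative} if $Q=\mu_{p^m}$ there. Around each such cusp, the Tate curve gives an open disc $|q^{1/M}|<1$. We call a non-cuspidal point \emph{admissible} if $E$ has good reduction or if the point lies in one of these discs, and we put $\qq(E)=1$ and $\qq(E)=|q^{1/M}|$ in the respective cases. Points with $x\in p^m\OC$ are admissible, since the Lie algebra of a Tate curve is spanned by $T_p\mu_{p^\infty}$.

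Put $\omega=\Lie^\vee$. A nearly holomorphic form $F$ of weight $k$ and order $\leq r$ is a section of $\omega^{k-r}\otimes\Sym^r\HH^\vee$ (see \cite{Urban}). We view it as a function of $y\in\HH(E)$ which is homogeneous of degree $k$. Let $y_{\opn{can}},\omega_{\opn{can}}$ be the standard basis of $\HH$ for the Tate curve, with $\omega_{\opn{can}}$ in the Hodge filtration. We write $F(q,Y)=F(y_{\opn{can}}+Y\omega_{\opn{can}})$. Signs are chosen so that the Maass--Shimura operator is $q\partial_q+kY-Y^2\partial_Y$. At a multiplicative cusp, the standard basis for $E^{(i)}$ is $p^{-i}y_{\opn{can}},\omega_{\opn{can}}$.

\begin{definition}
For $F$ on $X(M;p^m)$, let $\|F\|_m$ be the supremum of the absolute values of the coefficients of $F(q,p^mY)$ at all multiplicative cusps. For $\bar y\neq0$, set
\[
\rho_m(y):=\big(|p^{-m}\bar y|_m^{\,p}\big/|p^{1-m}\bar y|_{m-1}\big)^{1/(p-1)} .
\]
Since $|\cdot|_m\leq|\cdot|_{m-1}$, we have $\rho_m(y)\leq p^{1/(p-1)}|p^{-m}\bar y|_m$.
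\end{definition}

The following result is related to the bound of Deligne--Rapoport \cite[VII.3]{DR} for the denominators of a form of level $p$ at the cusp $0$. What matters for us is the uniformity in $m$ and $k$.

\begin{proposition}\label{Bernstein}
Let $r,b\geq0$. There is a constant $C$, depending only on $p$, $r$ and $b$, with the following property. Let $F$ be a nearly holomorphic form on $X(M;p^m)$ of weight $k$ and order $\leq r$ which vanishes at the multiplicative cusps. Then, at every admissible point,
\[
|F(y)|\leq C\,\|F\|_m\,\qq(E)\,\max(1,\rho_m(y))^k\qquad\text{for all }y\in p^{m-b}\HH^+(E^{(m)})\text{ with }\bar y\neq0.
\]
\end{proposition}

\begin{proof}
Suppose first that $F$ is holomorphic. We claim that $|F(y)|\leq\|F\|_m\qq(E)\rho_m(y)^k$. In a disc around a multiplicative cusp we have $\rho_m(y)=|\bar y|_0$, and the claim follows from the $q$-expansion. For points of good reduction, consider the form
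\[
\Theta(y)=\Delta(E^{(m)},p^{-m}\bar y)^p\big/\Delta(E^{(m-1)},p^{1-m}\bar y)
\]
of weight $w=12(p-1)$. It is the pullback of $\Delta(q^p)^p/\Delta(q)$ along $(E,Q)\mapsto(E/pQ,Q/pQ)$. The latter form is holomorphic on $X_0(p)$ and vanishes only at $\infty$. At a cusp, $Q/pQ$ is multiplicative only if $Q$ is. Hence the function $F^w/\Theta^k$ is regular away from the multiplicative cusps.

Let $\varrho<1$ be in $p^{\mathbb{Q}}$, and remove the discs $|q^{1/M}|<\varrho$ around these cusps. Every component contains such a cusp, so what remains is an affinoid. By the maximum principle, $|F^w/\Theta^k|$ attains its supremum there on one of the circles $|q^{1/M}|=\varrho$. The expansion $\Delta(q^{p^m})^p/\Delta(q^{p^{m-1}})$ of $\Theta$ is a power of $q$ times a unit of $\mathbb{Z}[[q]]$. Letting $\varrho\to1$, we find that $|F^w/\Theta^k|\leq\|F\|_m^w$ at all points of good reduction. At these points $|\Theta(y)|=\rho_m(y)^w$, which proves the claim.

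In general, let $P$ be the level one form of weight $2$ with expansion $E_2(q)+12Y$, and put $P_m(y)=P(E^{(m)},p^{-m}y)$. Since $P$ is a fixed section of $\omega\otimes\HH^\vee$ on a proper curve, $P_m$ is bounded on $p^{m-b}\HH^+(E^{(m)})$ in terms of $p$ and $b$. Moreover
\[
P_m(q,p^mY)=E_2(q^{p^m})+12Y .
\]
By induction on the order, $F=\sum_{i\leq r}f_iP_m^i$ with $f_i$ holomorphic of weight $k-2i$. The last display shows that the $f_i$ vanish at the multiplicative cusps, and that $\|f_i\|_m\leq|12|^{-r}\|F\|_m$. We conclude by applying the claim to each $f_i$.
\end{proof}

\subsection{Eisenstein series}

Let $\mathcal{E}(\kappa_1,\kappa_2)$ be the Eisenstein family attached to the tame test data, and take $M$ sufficiently divisible. We recall its properties from \cite[\S7]{LPSZ} and \cite[\S6.1]{GR}. Let $i_1,i_2\geq0$ and $n\geq1$, and let $\chi$ have conductor dividing $p^n$. Then $\mathcal{E}(i_1-\chi,i_2+\chi)$ is a nearly holomorphic form of weight $i_1+i_2+1$ on $X(M;p^{2n})$. It is holomorphic if $i_1i_2=0$, and the Maass--Shimura operator raises both $i_1$ and $i_2$ by one. At each multiplicative cusp,
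\begin{equation}\label{EisExp}
\mathcal{E}(i_1-\chi,i_2+\chi)(q,Y)=\sum_{u,v}\epsilon(u,v)\,\chi(v/u)\,q^{uv}\,\exp(Y\partial_u\partial_v)\big(u^{i_1}v^{i_2}\big).
\end{equation}
Here $u,v\in\mathbb{Z}_{(p)}^\times$ satisfy $uv>0$ and have bounded denominators. The function $\epsilon$ takes finitely many values, and depends only on the cusp and the tame data.

The references give \eqref{EisExp} for $Y=0$; changing the multiplicative cusp amounts to translating the tame Schwartz function by an element of $\opn{GL}_2(\widehat{\mathbb{Z}}^{(p)})$. The full formula follows by induction on $\min(i_1,i_2)$. Indeed, on the coefficient of $Y^l$ the inductive step is the identity
\[
(i_1+1-l)(i_2+1-l)+l(i_1+i_2+2-l)=(i_1+1)(i_2+1).
\]

For $0\leq j\leq d$, let $\mathcal{E}^d_{a,n,j}$ be the image of $\phi_{a,n,j}$ under the linear map $z^i\chi\mapsto\mathcal{E}(d-i-\chi,i+\chi)$. It is a form of weight $d+1$ on $X(M;p^{2n})$. Let $\mathbb{E}$ be the Eisenstein series $E_{p-1}$ if $p\geq5$, and $\frac12(3E_2(q^3)-E_2(q))$ if $p=3$. It has weight $p-1$, and $\mathbb{E}(q)\equiv1$ modulo $p$.

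\begin{lemma}\label{EisLemma}
For $i\geq0$, the form
\[
\mathcal{G}_i:=\sum_{l=0}^i(-1)^{i-l}\binom{i}{l}\,\mathbb{E}^{i-l}\,\mathcal{E}^{d+l(p-1)}_{a,n,j}
\]
has order $\leq j$, vanishes at the multiplicative cusps, and satisfies $\|\mathcal{G}_i\|_{2n}\leq Cp^{j-i-nj}$, where $C$ depends only on the tame data. In particular, $\|\mathcal{E}^d_{a,n,j}\|_{2n}\leq Cp^{j-nj}$.
\end{lemma}

\begin{proof}
By \eqref{EisExp},
\[
\mathcal{G}_i(q,Y)=\sum_{v\equiv au\bmod p^n}\epsilon(u,v)\,q^{uv}\exp(Y\partial_u\partial_v)\Big[(u^{p-1}-\mathbb{E}(q))^i\,u^{d-j}\,(v-au)^j\Big].
\]
The operator $\partial_u^l\partial_v^l/l!$ kills the bracket if $l>j$. For $l\leq j$ it preserves integrality, and it removes at most $l$ of the factors $u^{p-1}-\mathbb{E}(q)$ and at most $2l$ of the factors $v-au$. These factors are divisible by $p$ and $p^n$ respectively. So the coefficient of $Y^l$ has norm at most $Cp^{j-i-n(j-2l)}$. Replacing $Y$ by $p^{2n}Y$ gives the result.
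\end{proof}

\section{Shimura varieties and algebraic periods}

We now recall the cohomological expression for the critical values, and rewrite it in terms of a single class of fixed level.

\subsection{The trilinear period}

Let $G=\opn{GSp}_4$ act on the basis $e_1,\dots,e_4$, with $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$. Let $H=\opn{GL}_2\times_{\mathbb{G}_m}\opn{GL}_2\subset G$, with the two factors acting on the planes spanned by $e_1,e_4$ and by $e_2,e_3$. We put
\[
\gamma=\left(\begin{smallmatrix}1&&&\\1&1&&\\&&1&\\&&-1&1\end{smallmatrix}\right),\qquad\tau=\opn{diag}(p^{-1},1,1,p).
\]
Let $B$ be the Borel subgroup which stabilises the line spanned by $e_1$ and the plane spanned by $e_1,e_3$. Let $I_\beta\subset G(\Zp)$ consist of the elements lying in $B$ modulo $p^\beta$, and put $I=I_1$. These are the conjugates of the subgroups in \cite{GR} by the Weyl element $w_1$ used there. We translate all classes of \emph{op.\ cit.}\ by $w_1$, which replaces $\hat\gamma=\gamma w_1$ by $\gamma$.

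For an open subgroup $J\subset G(\Zp)$, put $J^H=H(\Qp)\cap\gamma J\gamma^{-1}$. By \cite[\S3.1]{GR},
\begin{equation}\label{Index}
[I^H:I_\beta^H]=[I:I_\beta]=p^{4(\beta-1)}.
\end{equation}
For $m\geq1$, put $J_m=I\cap\tau^mI\tau^{-m}$. This group contains $I_{2m+1}$. The group $J_m^H$ fixes the line spanned by $e_1+e_2$ modulo $p^m$, so both of its projections lie in $\Gamma_0(p^m)$.

Let $X_G(J)$ and $X_H(J^H)$ be smooth projective toroidal compactifications of the Shimura varieties with these levels at $p$, and let $D$ denote their boundary divisors. Cone decompositions are refined whenever this is needed for a morphism to exist. Shrinking the tame level multiplies all periods by one non-zero constant, so we take it to be the principal level $M$. We use the polarisation to trivialise twists by the similitude character.

Let $\mathcal{V}$ be the automorphic vector bundle of the irreducible representation of highest weight $(r_1,r_2)$, viewed as a direct summand of $\HH^{\otimes(r_1+r_2)}$, and set
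\[
\mathcal{F}:=\mathcal{V}\otimes\Sym^2\omega .
\]
The sheaf $[\mathbb{D}_{\overline{P}_G}(\kappa_G^*)^{\opn{nearly}}]$ of \cite[\S3.2]{GR} is a subsheaf of $\mathcal{F}$. Over the Shimura variety for $H$, we have $\HH=\HH_1\oplus\HH_2$ and $\omega=\omega_1\oplus\omega_2$. The branching law of \cite[\S2.2]{GR} is the tensor product of a projection $\mathcal{V}\to\Sym^{t_1}\HH_1\otimes\Sym^{t_2}\HH_2$ with the projection $\Sym^2\omega\to\omega_1\otimes\omega_2$. So nearly holomorphic forms $F_i$ of weight $t_i+1$ and order $\leq t_i$ define a map
\[
\langle-,F_1\otimes F_2\rangle\colon\mathcal{F}|_H\longrightarrow\omega_1^2\otimes\omega_2^2\cong\Omega^2(\log D),
\]
where the isomorphism is that of Kodaira--Spencer. If $\eta\in\opn{H}^2(X_G(J),\mathcal{F}(-D))$ and the $F_i$ are invariant under $J^H$, we put
\[
\mathcal{P}_J(\eta,F_1,F_2):=\opn{Tr}_{X_H(J^H)}\big\langle(\gamma\cdot\eta)|_H,\,F_1\otimes F_2\big\rangle,
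\]
where $\opn{Tr}$ is the Serre trace. For $J=I_\beta$, this is the period $\mathcal{P}^{\opn{alg}}$ of \cite[\S3.2]{GR}.

\subsection{Test vectors and \texorpdfstring{$L$}{L}-values}

Fix an ordering of the $\theta_i$. Since $\pi_p$ is generic and unramified, the ordering realises it as a principal series induced from $B(\Qp)$. Let $\varphi_\beta\in\pi_p$ be the $I_\beta$-invariant function supported on $B(\Qp)I_\beta$ with $\varphi_\beta(1)=1$. As in \cite[Appendix A]{GR}, the operator $[I\,(p\tau)\,I]$ acts on $\varphi_1$ by $p^2\theta_1\theta_2$. Hence $[I\tau I]$ acts by
\begin{equation}\label{Lambda}
\lambda:=\varphi_1(\tau)=p^2\theta_2/\theta_4,\qquad\text{and}\qquad v_p(p^{r_1}\lambda)=h .
\end{equation}
By \cite[\S6]{LPSZ}, the finite part of $\pi$ embeds, up to a twist by a power of the norm, in the direct limit over all levels of $\opn{H}^2(X_G,\mathcal{F}(-D))$. Let $\eta_\beta$ be the image of the product of $\varphi_\beta$ with the tame test vector. Let $g$ be a $p$-stabilisation of the newform in $\sigma$.

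\begin{proposition}[{\cite{LPSZ}; \cite[Proposition 5.4.3 and Appendix A]{GR}}]\label{LValues}
Let $T=\{1,2\}\times\{1,2\}$. There is an $\Omega\in\mathbb{C}^\times$ such that
\[
\mathcal{P}_{I_\beta}\big(\eta_\beta,\mathcal{E}(d-j-\chi,j+\chi),g\big)
\]
equals the right-hand side of \eqref{Interp} whenever $0\leq j\leq d$, the conductor of $\chi$ divides $p^n$, and $\beta\geq2n\geq2$.
\end{proposition}

The proof in \cite{GR} unfolds Novodvorsky's integral and evaluates the local integral at $p$ on the function $\varphi_\beta$. It involves no slope condition. The $p$-regularity of $\pi$ is used there only to characterise $\eta_\beta$ by its eigenvalues, and the extra conditions on $\sigma$ are needed only for the existence of families. So the proposition holds in the generality stated.

\begin{lemma}\label{Lowering}
Let $F_1,F_2$ be forms on $X(M;p^m)$, and let $\beta\geq2m+1$. Then
\[
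\mathcal{P}_{I_\beta}(\eta_\beta,F_1,F_2)=\lambda^{-m}\,\mathcal{P}_{J_m}(\tau^m\eta_1,F_1,F_2).
\]
\end{lemma}

\begin{proof}
We have $\tau^m\varphi_1=\lambda^m\sum_{k\in J_m/I_\beta}k\varphi_\beta$. Indeed, by the Iwahori factorisation both sides are $J_m$-invariant, are supported on $B(\Qp)J_m$, and take the value $\lambda^m$ at $1$. By \eqref{Index} we have $I=(\gamma^{-1}I^H\gamma)I_\beta$, so conjugation by $\gamma$ identifies $J_m/I_\beta$ with $J_m^H/I_\beta^H$. Hence $(\gamma\tau^m\eta_1)|_H$ is $\lambda^m$ times the trace of $(\gamma\eta_\beta)|_H$ from level $I_\beta^H$ to level $J_m^H$. The result follows from the projection formula.
\end{proof}

\section{Adic Shimura varieties}

In this section we prove the main estimate for the periods $\mathcal{P}_{J_m}$.

\subsection{Geometry}

A point $P$ of infinite level at $p$ gives an abelian surface $A$ with a basis of $T_pA$. The Hodge--Tate period map \cite{Scholze} sends $P$ to the Lagrangian plane $W(P)=\Lie(A)\subset\Cp^4$, and $W(Pk)=k^{-1}W(P)$ for $k\in G(\Qp)$. Consider the following subsets of the adic flag variety, where $\overline W$ denotes the reduction of $W$:
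\[
\mathsf{Z}=\{W:e_1\in\overline W\},\qquad\mathsf{N}=\{W:e_4\notin\overline W\}.
\]
The set $\mathsf{Z}$ is closed with quasi-compact complement, $\mathsf{N}$ is a quasi-compact open, and $\mathsf{Z}\subset\mathsf{N}$. Since $\overline W$ is Lagrangian, $W$ lies in $\mathsf{N}$ if and only if it contains an integral vector $(1,v_2,v_3,v_4)$. If a subset of the flag variety is stable under a level subgroup $K$, we use the same letter for its preimage in $\mathcal{X}_G(K)$.

\begin{lemma}\label{Coordinates}
Let $m\geq1$, and let $P$ be a point of the tower for $H$, with elliptic curves $E_1,E_2$. Let $A$ be the abelian surface at $P\gamma\tau^m$. Then
\begin{equation}\label{dRInclusion}
\HH^+(A)\subset\HH^+(E_1^{(m)})\oplus\HH^+(E_2^{(m)}).
\end{equation}
Suppose that $W(P\gamma\tau^m)$ contains an integral vector $(1,v_2,v_3,v_4)$. Then the Hodge--Tate coordinates of $E_1$ and $E_2$ are
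\[
x_1=p^{2m}v_4-p^mv_3,\qquad x_2=\frac{p^mv_3}{1+p^mv_2},\qquad\text{so that}\qquad\frac{x_1+x_2}{p^{2m}}=v_4-\frac{v_2v_3}{1+p^mv_2}.
\]
The vectors
\[
\ell_1^A=e_1+p^{-m}x_2e_3+p^{-2m}(x_1+x_2)e_4,\qquad\ell_2^A=e_2+x_2e_3+p^{-m}x_2e_4
\]
of $W(P\gamma\tau^m)$ form a basis of $\Lie^{\opn{HT}}(A)$. In $\Lie(A)=\Lie(E_1)\oplus\Lie(E_2)$ we have
\begin{equation}\label{HTFrames}
\ell_1^A=p^{-m}(\ell_1+\ell_2),\qquad\ell_2^A=\ell_2 .
\end{equation}
\end{lemma}

\begin{proof}
The Tate module $T_pA=\gamma\tau^m\Zp^4$ is spanned by $p^{-m}(e_1+e_2)$, $e_2$, $e_3-e_4$ and $p^me_4$. It is therefore contained in the Tate module of $E_1^{(m)}\times E_2^{(m)}$, and \eqref{dRInclusion} follows from (L1). The plane $W(P)=\Lie(E_1)\oplus\Lie(E_2)$ contains
\[
p^m\gamma\tau^m(1,v_2,v_3,v_4)=(1,\;1+p^mv_2,\;p^mv_3,\;p^{2m}v_4-p^mv_3).
\]
It contains both components of this vector, which gives $x_1$ and $x_2$. With $\ell_1=e_1+x_1e_4$ and $\ell_2=e_2+x_2e_3$, one computes $\gamma\tau^m\ell_1^A=p^{-m}(\ell_1+\ell_2)$ and $\gamma\tau^m\ell_2^A=\ell_2$. Finally, $\ell_1^A$ and $\ell_2^A$ are integral and have linearly independent reductions.
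\end{proof}

\subsection{Cohomology}

\begin{lemma}\label{Support}
If $K\subset I$ is a sufficiently small principal congruence subgroup, then the map
\[
\opn{H}^2_{\mathsf{Z}}(\mathcal{X}_G(K),\mathcal{F}(-D))\to\opn{H}^2(X_G(K),\mathcal{F}(-D))
\]
is surjective.
\end{lemma}

\begin{proof}
The Pl\"ucker coordinates of a Lagrangian plane satisfy $s_{14}+s_{23}=0$ and $s_{12}s_{34}-s_{13}s_{24}+s_{14}s_{23}=0$. So the plane contains $e_1$ if and only if $s_{24}=s_{34}=0$. The complement of $\mathsf{Z}$ is thus the union of the two standard affinoids on which $|s_{24}|$, respectively $|s_{34}|$, is maximal. By \cite[Theorem 3.3.18]{Scholze}, for small $K$ their preimages in the minimal compactification are affinoid; hence so is their intersection.

The sheaf $\mathcal{F}$ is filtered by automorphic bundles attached to representations of the Siegel Levi subgroup. So $\mathcal{F}(-D)$ has no higher direct images along the map to the minimal compactification \cite{LS}, \cite[Theorem 3.9]{Lan}. By Mayer--Vietoris, $\opn{H}^2(\mathcal{X}_G(K)-\mathsf{Z},\mathcal{F}(-D))=0$, and the lemma follows.
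\end{proof}

Let $X'=X_H(J^H)$ for any $J$. It maps to $X(M)\times X(M)$, which has a smooth projective model $\mathfrak{X}$ over $\mathcal{O}_L$. Let $\Omega^+\subset\Omega^2_{\mathcal{X}'}$ be the $\mathcal{O}^+$-submodule generated by the pullback of $\Omega^2_{\mathfrak{X}/\mathcal{O}_L}$. The Kodaira--Spencer map identifies $\Omega^2_{\mathfrak{X}/\mathcal{O}_L}$ with $\omega_1^2\otimes\omega_2^2(-D)$ on $\mathfrak{X}$. Thus a local section of $\omega_1^2\otimes\omega_2^2$ on $\mathcal{X}'$ lies in $\Omega^+$ provided that its norm is at most $\qq(E_1)\qq(E_2)$ at all rigid points outside the boundary.

\begin{lemma}\label{Trace}
Let $Z\subset N\subset\mathcal{X}'$, with $Z$ closed in $\mathcal{X}'$ and $N$ open. Then the map
\[
\opn{H}^2_Z(N,\Omega^+)=\opn{H}^2_Z(\mathcal{X}',\Omega^+)\to\opn{H}^2(X',\Omega^2)\xrightarrow{\opn{Tr}}L
\]
takes values in $\mathcal{O}_L$.
\end{lemma}

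\begin{proof}
The map factors through $\opn{H}^2(\mathcal{X}',\Omega^+)$. The ringed space $(\mathcal{X}',\mathcal{O}^+)$ is the inverse limit of its formal models, and cohomology commutes with this limit. By formal GAGA, any class therefore comes from $\opn{H}^2(\mathfrak{X}',f^*\Omega^2_{\mathfrak{X}/\mathcal{O}_L})$ for some normal, flat, projective model $\mathfrak{X}'$ of $X'$ with a morphism $f\colon\mathfrak{X}'\to\mathfrak{X}$.

Let $\mathcal{K}$ be the cohomology sheaf in the lowest degree $-2$ of the relative dualising complex of $\mathfrak{X}'/\mathcal{O}_L$. Grothendieck duality gives a map $\opn{H}^2(\mathfrak{X}',\mathcal{K})\to\mathcal{O}_L$ which induces the Serre trace on the generic fibre. So it suffices to show that $f^*\Omega^2_{\mathfrak{X}/\mathcal{O}_L}$ maps into $\mathcal{K}$. As $\mathcal{K}$ is reflexive and $\mathfrak{X}'$ is normal, we may check this on the regular locus. That locus is a flat local complete intersection over $\mathcal{O}_L$. On it, there is a canonical map $\Omega^2_{\mathfrak{X}'/\mathcal{O}_L}\to\mathcal{K}$ extending the identity of the generic fibre \cite[Corollary 6.4.13]{QLiu}. We compose it with $f^*\Omega^2_{\mathfrak{X}/\mathcal{O}_L}\to\Omega^2_{\mathfrak{X}'/\mathcal{O}_L}$.
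\end{proof}

\subsection{Bounds for the periods}

\begin{theorem}\label{MainEstimate}
Let $\eta\in\opn{H}^2(X_G(I),\mathcal{F}(-D))$. There is a constant $C$ such that
\[
|\mathcal{P}_{J_m}(\tau^m\eta,F_1,F_2)|\leq C\,p^{mr_1}\,\|F_1\|_m\|F_2\|_m
\]
for all $m\geq1$, and all forms $F_i$ on $X(M;p^m)$ of weight $t_i+1$ and order $\leq t_i$ which vanish at the multiplicative cusps.
\end{theorem}

\begin{proof}
In this proof, implied constants are independent of $m$, of the $F_i$, and of the point under consideration. Choose $K$ as in Lemma \ref{Support}, lift $\eta$ to a class with support in $\mathsf{Z}$, and let $\tilde\eta$ be its image in $\opn{H}^2_{\mathsf{Z}}(\mathcal{X}_G(K),\mathcal{F})$. Let $\mathcal{F}^+\subset\mathcal{F}$ be the $\mathcal{O}^+$-lattice defined by $\HH^+$ and $\omega^+=(\Lie^+)^\vee$. Both $\mathcal{X}_G(K)$ and the complement of $\mathsf{Z}$ are quasi-compact and quasi-separated, so their cohomology commutes with inverting $p$. After scaling $\eta$, we may therefore assume that $\tilde\eta$ comes from $\opn{H}^2_{\mathsf{Z}}(\mathcal{X}_G(K),\mathcal{F}^+)$.

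Put $K_m=J_m\cap\tau^mK\tau^{-m}$. Then $\mathcal{P}_{K_m}=[J_m^H:K_m^H]\,\mathcal{P}_{J_m}$, and this index is at most $[I:K]$. So it suffices to bound $\mathcal{P}_{K_m}$. Right translation by $\gamma\tau^m$ defines a morphism $\iota_m\colon X_H(K_m^H)\to X_G(K)$, and the period is the trace of $\langle\iota_m^*\tilde\eta,F_1\otimes F_2\rangle$. We apply Lemma \ref{Trace} with $Z=\iota_m^{-1}\mathsf{Z}$ and $N=\iota_m^{-1}\mathsf{N}$. It remains to show that, at each rigid point of $N$ outside the boundary, the map $\langle-,F_1\otimes F_2\rangle$ has norm
\begin{equation}\label{Pointwise}
O\big(p^{mr_1}\|F_1\|_m\|F_2\|_m\,\qq(E_1)\qq(E_2)\big)
\end{equation}
on $\mathcal{F}^+(A)$. Lemma \ref{Coordinates} applies at such a point. Put $\Lambda_i=p^m\HH^+(E_i^{(m)})$.
\begin{itemize}
\item The projection of $\mathcal{V}$ is induced by a fixed map of $H$-representations
\[
\opn{std}^{\otimes(r_1+r_2)}\to(\Sym^{t_1}\boxtimes\Sym^{t_2})\otimes{\det}^{r_2}.
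\]
We have $\wedge^2\HH^+(E_i^{(m)})=p^{-m}\wedge^2\HH^+(E_i)$ and $t_1+t_2+r_2=r_1$. By \eqref{dRInclusion}, the lattice in $\mathcal{V}$ therefore maps into a fixed multiple of $p^{-mr_1}\Sym^{t_1}\Lambda_1\otimes\Sym^{t_2}\Lambda_2$.
\item By \eqref{HTFrames}, $\Lie^{\opn{HT}}(E_1\times E_2)\subset\Lie^{\opn{HT}}(A)$. By (L2), the lattice $\Sym^2\omega^+(A)$ therefore maps into a fixed multiple of $\omega^+(E_1)\otimes\omega^+(E_2)$.
\item Since $x_i\in p^m\OC$, the point $E_i$ is admissible. On $\Lambda_i$ we have $\rho_m\leq p^{1/(p-1)}$, so Proposition \ref{Bernstein} shows that $F_i$ is $O(\|F_i\|_m\qq(E_i))$ on $\Lambda_i$. By Gauss's lemma, $F_i$ satisfies the same bound with respect to the lattice $(\Sym^{t_i}\Lambda_i)^\vee\otimes\overline{\Lambda}_i^\vee$, where $\overline{\Lambda}_i=p^m\Lie^+(E_i^{(m)})$. Finally $p^m\Lie^{\opn{HT}}(E_i^{(m)})=\Lie^{\opn{HT}}(E_i)$, so $\overline{\Lambda}_i^\vee$ and $\omega^+(E_i)$ differ by a bounded factor.
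\end{itemize}
Multiplying these three estimates gives \eqref{Pointwise}.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions for arbitrary refinements}

In this section we prove Theorem \ref{ThmA}. For a refinement $T$, let $\mu_T$ be the linear form on locally polynomial functions of degree $\leq d$ defined by \eqref{Interp}, with one fixed $\Omega$. By \S\ref{NotationSec}, we must show that
\[
|\mu_T(\phi_{a,n,j})|=O(p^{n(h_T-j)})\qquad(0\leq j\leq d).
\]
We use the standard inequalities $v_p(\mathfrak{a}_k)\geq0$, $v_p(\alpha_i)\geq0$ and $h\geq0$. They express the integrality of the normalised Hecke operators at $p$ (see \cite[\S5.1]{GR}).

\subsection{Klingen refinements}

Let $T=\{1,2\}\times\{1,2\}$. By Proposition \ref{LValues} and Lemma \ref{Lowering}, up to a fixed non-zero scalar we have
\[
\mu_T(\phi_{a,n,j})=\lambda^{-2n}\,\mathcal{P}_{J_{2n}}\big(\tau^{2n}\eta_1,\mathcal{E}^d_{a,n,j},g\big).
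\]
The norm $\|g\|_{2n}$ is independent of $n$. Theorem \ref{MainEstimate}, Lemma \ref{EisLemma} and \eqref{Lambda} now give
\[
|\mu_T(\phi_{a,n,j})|=O\big(p^{2n(h-r_1)}\cdot p^{2nr_1}\cdot p^{-nj}\big)=O(p^{n(2h-j)}),
\]
as required.

\subsection{The other refinements}

\begin{lemma}\label{OtherSlopes}
If $T$ is not a Klingen refinement, then $h_T\geq d+1$.
\end{lemma}

\begin{proof}
Put $w=k_1+k_2-3=v_p(\alpha_1\alpha_4)=v_p(\alpha_2\alpha_3)$. We must show that $\sum_Tv_p(\alpha_i\mathfrak{a}_k)\geq w+c-1$. Since $T$ is not a Klingen refinement, its first projection contains $\{1,4\}$ or $\{2,3\}$. So the $\alpha_i$ contribute at least $w$. If both values of $k$ occur, then the $\mathfrak{a}_k$ contribute at least $v_p(\mathfrak{a}_1\mathfrak{a}_2)=c-1$. Otherwise all four $\alpha_i$ occur, and they contribute $2w\geq w+c-1$.
\end{proof}

For a linear form $\mu$ and $k\geq0$, let $\mu^{(k)}$ be the linear form which agrees with $\mu$ on $z^j\chi$ if the conductor of $\chi$ divides $p^k$, and vanishes on $z^j\chi$ otherwise. By orthogonality of characters,
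\begin{equation}\label{Averaging}
\mu^{(0)}(\phi_{a,n,j})=\frac{\mu\big((z-a)^j\big)}{p^{n-1}(p-1)},\qquad\mu^{(k)}(\phi_{a,n,j})=p^{k-n}\mu(\phi_{a,k,j})\quad(1\leq k\leq n).
\end{equation}
Let $T$ be as in the lemma, and let $\mu=\mu_{T_0}$ for a Klingen refinement $T_0$ of Klingen slope $h$. The definition of $e_T$ shows that $\mu_T(z^j\chi)=\varrho^k\mu(z^j\chi)$ for $\chi$ of conductor $p^k>1$, where $\varrho$ is a constant with $|\varrho|=p^{h_T-2h}$. Hence
\[
\mu_T(\phi_{a,n,j})=\mu_T^{(0)}(\phi_{a,n,j})+\sum_{k=1}^n\varrho^k\big(\mu^{(k)}-\mu^{(k-1)}\big)(\phi_{a,n,j}).
\]
By \eqref{Averaging} and the bound for $\mu$, the right-hand side is $O\big(\max_{0\leq k\leq n}p^{n-k+k(h_T-j)}\big)$. Since $h_T-j\geq1$, the maximum is attained at $k=n$. This completes the proof of Theorem \ref{ThmA}. \qed

\section{Temperedness in Coleman families}

We now prove Theorem \ref{ThmB}. Let $R=\mathscr{O}_{U\times V}$, with its supremum norm. In this section $r_1,r_2,t_2$ and $t_1=r_1-r_2-t_2$ denote the universal characters. The number $p^{r_1}\lambda$ is the normalised Klingen eigenvalue, up to a fixed root of unity, so it is interpolated by some $\lambda^\circ\in R^\times$. We take the polydisc $U\times V$ so small that $\lambda^\circ$ has constant valuation $h$, and that each universal character has the form $z\mapsto z^k(z^{p-1})^{\mathbf{s}}$ with $k\in\mathbb{Z}$, $\mathbf{s}\in R$ and $\|\mathbf{s}\|\leq1$.

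\subsection{The family of cohomology classes}

We begin by stating what we need from \cite[\S\S2.3, 4.2--4.5, 6.4]{GR}. Let $\mathcal{X}_{w_1}\subset\mathcal{X}_G(I)$ be the part of the ordinary locus whose closure is the preimage of the $I$-orbit of the plane spanned by $e_1,e_2$. Let $\mathcal{Z}$ be the closure of the preimage of $I\cdot\{W:e_1\in W\}$. A symplectic frame $\psi$ of $\HH$ respecting the Hodge filtration determines
\[
y=\psi(e_1)\in\HH,\qquad\delta=\overline{\psi(e_1)}\wedge\overline{\psi(e_2)}\in\wedge^2\Lie,\qquad\text{and a similitude }\nu .
\]
Fix a large integer $n_0$.
\begin{itemize}
\item[(F1)] Over a quasi-compact strict neighbourhood $\mathcal{U}$ of $\mathcal{X}_{w_1}$, there is a quasi-compact open subspace $\mathcal{Q}$ of the frame bundle. It is a torsor under the group of changes of frame which are congruent modulo $p^{n_0}$ to an element of the Iwahori subgroup of the Siegel Levi. Over $\mathcal{X}_{w_1}$ it contains the frames coming from the Igusa tower.

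Let $\mathcal{I}$ be the sheaf of $R$-valued analytic functions of $(y,\delta,\nu)$ on $\mathcal{Q}$ which are homogeneous of degrees $r_1+r_2+2$, $-r_2-2$ and $r_2+1$ respectively. There is a Banach sheaf $\mathcal{D}$ of distributions, with a bounded pairing against $\mathcal{I}$. We may thus write $\mathcal{D}=\mathcal{D}^+[1/p]$, where the sections of $\mathcal{D}^+$ are bounded by the supremum norm on $\mathcal{I}$, also after pullback.
\item[(F2)] At a classical weight, $\mathcal{D}$ maps to $\mathcal{F}$. Under this map, $\langle-,F_1\otimes F_2\rangle$ becomes the pairing with the $\omega_1^2\otimes\omega_2^2$-valued function
\begin{equation}\label{Branching}
F_1(y_1)\,F_2(y_2)\,\Big(\frac{\bar y_1\wedge\bar y_2}{\delta}\Big)^{r_2}\nu^{r_2+1}\,\delta^{-2},\qquad y=(y_1,y_2)\in\HH_1\oplus\HH_2 .
\end{equation}
This is the branching law of \cite[\S2.3]{GR}. Indeed, in the coordinates $(z,a,b)$ used there one has $y_1=e_1+(b-a)e_4$ and $y_2=(1+z)e_2+ae_3$, and \eqref{Branching} becomes $(1+z)^{r_2+t_2+1}F_1(b-a)F_2(\frac{a}{1+z})$. Being an identity of algebraic functions, it holds on the whole frame bundle.
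\item[(F3)] There is a class $\underline\eta\in\opn{H}^2_{\mathcal{Z}\cap\mathcal{U}}(\mathcal{U},\mathcal{D}(-D))$ with the following property. At each point of a Zariski dense set of classical points with $t_1\geq0$, the image of $\underline\eta$ agrees, on some smaller strict neighbourhood, with a class in $\opn{H}^2_{\mathcal{Z}}(\mathcal{X}_G(I),\mathcal{F}(-D))$ lifting $\eta_1$. Here the $\eta_\beta$ are rescaled by a common factor depending on the point. With this scaling, $\mathscr{L}_p(z^j\chi)$ specialises to the period in Proposition \ref{LValues}.
\end{itemize}

Put $\Gamma=\Zp^\times(1+p^{n_0-1}\OC)$. At a point of infinite level near $\mathcal{X}_{w_1}$, let $\ell_1^A,\ell_2^A$ be the basis of $W$ of the form $\ell_i^A=e_i+*e_3+*e_4$.

\begin{lemma}\label{Frames}
After shrinking $\mathcal{U}$, there is an integer $b_0\geq0$ such that every frame in $\mathcal{Q}$ satisfies $y\in p^{-b_0}\HH^+(A)$, $\nu\in\Gamma$, and
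\[
\big(\overline{\psi(e_1)},\overline{\psi(e_2)}\big)=(\ell_1^A,\ell_2^A)\cdot\mathbf{u},
\]
where $\mathbf{u}=(u_{ik})$ is congruent modulo $p^{n_0-1}$ to an element of the upper-triangular Iwahori subgroup of $\opn{GL}_2(\Zp)$.
\end{lemma}

\begin{proof}
The integer $b_0$ exists because $\mathcal{Q}$ is quasi-compact. Over $\mathcal{X}_{w_1}$, the vectors $\ell_i^A$ form a basis of the Tate module of the multiplicative part of $A[p^\infty]$, with $\ell_1^A\equiv e_1$ modulo $p$. So they come from the Igusa tower, and the other conditions hold there with $n_0$ in place of $n_0-1$. With $n_0-1$, they are open conditions which are invariant under the structure group and hold on the closure of $\mathcal{X}_{w_1}$. Hence they hold on a strict neighbourhood.
\end{proof}

\subsection{Families of Eisenstein series}

For $m,b\geq1$, let $\mathcal{T}_{m,b}$ be the space of pairs $(E,y)$ such that
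\[
x\in p^m(p\Zp+p^b\OC),\qquad y\in p^{m-b_0}\HH^+(E^{(m)}),\qquad\bar y\in\Gamma\ell .
\]
The loci $x\in p\Zp+p^b\OC$ are cofinal among the strict neighbourhoods of the multiplicative ordinary locus of $X(M;p)$. On that ordinary locus we have $|\ell|_0=1$ and $|\mathbb{E}(\ell)-1|\leq p^{-1}$, and these bounds hold up to an arbitrarily small error on small strict neighbourhoods. We apply this to $E$, and to $E^{(m)}$, whose Hodge--Tate coordinate is $p^{-m}x$. On $\mathcal{T}_{m,b}$ we have $\rho_m(y)^{p-1}\leq|p^{-m}\ell|_m^{\,p}$ by (L2). So for $b$ large, independently of $m$,
\begin{equation}\label{NearOrd}
\rho_m(y)^{p-1}\leq p^{1/4}\quad\text{and}\quad|\mathbb{E}(y)-1|\leq p^{-3/4}\qquad\text{on }\mathcal{T}_{m,b}.
\end{equation}
Moreover, for $n_0$ and $b$ large, the cuspidal Coleman family $\underline g$ is an analytic function on the fixed quasi-compact space of pairs $(E,\bar y)$ with $x\in p\Zp+p^b\OC$ and $\bar y\in\Gamma\ell$. Hence $\underline g=O(\qq(E))$ on $\mathcal{T}_{m,b}$, uniformly in $m$.

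To obtain a similar bound for the Eisenstein family, we expand it in terms of its classical members, in the spirit of \cite{Wan}.

\begin{lemma}\label{EisFamily}
Let $j\geq0$. There are constants $C_j$ and $d_0$ such that, for all $a$ and $n$, there is an $R$-valued analytic function $\underline{\mathcal{E}}_{a,n,j}$ on $\mathcal{T}_{2n,b}$ with the following properties. It is homogeneous of degree $t_1+1$ in $y$, it is bounded by $C_jp^{-nj}\qq(E)$, and it specialises to $\mathcal{E}^d_{a,n,j}$ wherever $t_1$ is an integer $d\geq d_0$.
\end{lemma}

\begin{proof}
Write $t_1(z)=z^{d_0}(z^{p-1})^{\mathbf{s}}$, with $d_0\geq j$ an integer and $\|\mathbf{s}\|\leq1$. Let $\mathcal{G}_i$ be the forms of Lemma \ref{EisLemma} for $d=d_0$, and put
\[
\underline{\mathcal{E}}_{a,n,j}(y)=\sum_{i\geq0}\binom{\mathbf{s}}{i}\,\mathbb{E}(y)^{\mathbf{s}-i}\,\mathcal{G}_i(y).
\]
By \eqref{NearOrd}, $\mathbb{E}(y)^{\mathbf{s}-i}$ is defined and has norm $1$. We have $\|\binom{\mathbf{s}}{i}\|\leq p^{i/(p-1)}\leq p^{i/2}$. The form $\mathcal{G}_i$ has weight $d_0+1+i(p-1)$ and order $\leq j$. So Proposition \ref{Bernstein}, Lemma \ref{EisLemma} and \eqref{NearOrd} give $|\mathcal{G}_i(y)|\leq C_jp^{-nj-3i/4}\qq(E)$. Hence the series converges uniformly and satisfies the required bound. Each term is homogeneous of degree $t_1+1$. Where $t_1=d\geq d_0$, the parameter $\mathbf{s}$ is a non-negative integer, and binomial inversion gives the specialisation.
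\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}

Put $\mathsf{Z}_b=I\tau^b\mathsf{Z}$ and $\mathsf{N}_b=I\tau^b\mathsf{N}$. These are finite unions of translates of $\mathsf{Z}$ and $\mathsf{N}$. So $\mathsf{Z}_b$ is closed with quasi-compact complement, $\mathsf{N}_b$ is a quasi-compact open, and $\mathcal{Z}\subset\mathsf{Z}_b\subset\mathsf{N}_b$. Let $\iota_m\colon X_H(J_m^H)\to X_G(I)$ be right translation by $\gamma\tau^m$. Below we test inclusions of quasi-compact opens, and bounds for sections, on rigid points outside the boundary.

A plane in $\mathsf{N}_b$ contains a vector $(1,v_2,v_3,v_4)$ with $v_i\in p\Zp+p^b\OC$. By Lemma \ref{Coordinates}, on $\iota_m^{-1}\mathsf{N}_b$ we have
\begin{equation}\label{InTube}
p^{-m}x_1,\quad p^{-m}x_2,\quad p^{-2m}(x_1+x_2)\ \in\ p\Zp+p^b\OC .
\end{equation}
The formulae for $\ell_i^A$ then show that $W$ is congruent modulo $p^b$ to an $I$-translate of the plane spanned by $e_1,e_2$. These congruences define a cofinal system of strict neighbourhoods of $\mathcal{X}_{w_1}$. So we may fix $b$, as large as required above, such that $\iota_m^{-1}\mathsf{N}_b\subset\iota_m^{-1}\mathcal{U}$ for all $m$. Since $\mathcal{U}$ and $\mathcal{U}-\mathsf{Z}_b$ are quasi-compact, a fixed non-zero multiple of the image of $\underline\eta$ in $\opn{H}^2_{\mathsf{Z}_b\cap\mathcal{U}}(\mathcal{U},\mathcal{D})$ comes from $\opn{H}^2_{\mathsf{Z}_b\cap\mathcal{U}}(\mathcal{U},\mathcal{D}^+)$.

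Now fix $j$, and let $m=2n$. Consider a frame in $\iota_m^*\mathcal{Q}$ over $\iota_m^{-1}\mathsf{N}_b$, and put $(y_1',y_2')=p^my$ and $\delta'=p^m\delta$. By Lemma \ref{Frames} and \eqref{HTFrames},
\[
\bar y_1'=u_{11}\ell_1,\qquad\bar y_2'=(u_{11}+p^mu_{21})\ell_2,\qquad\delta'=\det(\mathbf{u})\,\ell_1\wedge\ell_2,
\]
and all three coefficients lie in $\Gamma$. Together with \eqref{dRInclusion} and \eqref{InTube}, this shows that $(E_i,y_i')\in\mathcal{T}_{m,b}$. We may therefore define a section of $\iota_m^*\mathcal{I}\otimes\omega_1^2\otimes\omega_2^2$ over $\iota_m^{-1}\mathsf{N}_b$ by
\[
\mathcal{S}=\underline{\mathcal{E}}_{a,n,j}(y_1')\;\underline g(y_2')\,\Big(\frac{\bar y_1'\wedge\bar y_2'}{\delta'}\Big)^{r_2}\nu^{r_2+1}\,(\delta')^{-2}.
\]
By Lemma \ref{EisFamily} and (L2), its norm is $O(p^{-nj}\qq(E_1)\qq(E_2))$, uniformly in $a$ and $n$. The class $\langle\iota_m^*\underline\eta,\mathcal{S}\rangle$ has support in $\iota_m^{-1}\mathsf{Z}_b$. By excision it has a trace $\Xi\in R$. Applying Lemma \ref{Trace} at each point of $U\times V$, we obtain
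\[
\|\Xi\|=O(p^{-nj}).
\]

We claim that $\Xi=(\lambda^\circ)^m\mathscr{L}_p(\phi_{a,n,j})$. The classical points in (F3) with $t_1=d\geq d_0$ are still Zariski dense, so it suffices to check the claim at these. Since $\underline\eta$ has support in $\mathcal{Z}$, increasing $b$ does not change $\Xi$. So at a given point we may assume that $\iota_m^{-1}\mathsf{N}_b$ maps into the smaller neighbourhood in (F3). By homogeneity, $\mathcal{S}$ specialises to $p^{mr_1}$ times the function \eqref{Branching} for the pair $(\mathcal{E}^d_{a,n,j},g)$. By (F2) and (F3), $\Xi$ therefore specialises to
\[
p^{mr_1}\mathcal{P}_{J_m}(\tau^m\eta_1,\mathcal{E}^d_{a,n,j},g)=(p^{r_1}\lambda)^m\,\mathcal{P}_{I_\beta}(\eta_\beta,\mathcal{E}^d_{a,n,j},g)\qquad(\beta\geq2m+1),
\]
where we have used Lemma \ref{Lowering}. This proves the claim. Consequently, for every $j\geq0$,
\[
\|\mathscr{L}_p(\phi_{a,n,j})\|=O(p^{n(2h-j)}),
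\]
with an implied constant which may depend on $j$.

By \S\ref{NotationSec}, for each integer $j_0\geq2h$ there is a unique $R$-valued distribution of growth $\leq2h$ which agrees with $\mathscr{L}_p$ on locally polynomial functions of degree $\leq j_0$. By uniqueness it is independent of $j_0$. It equals $\mathscr{L}_p$, because locally polynomial functions are dense in the locally analytic ones. Thus $\mathscr{L}_p$ has growth $\leq2h$. Statement (1) is the case $h=0$, and statement (2) follows from the uniqueness in Theorem \ref{ThmA}. \qed

\section{Optimality of the growth}

In this final section we prove Theorem \ref{ThmC}. The lower bound uses only the interpolation formula.

\subsection{The lower bound}

Let $T_\pm$ be the two refinements in Theorem \ref{ThmC}(1). We rescale $\mu_-$ so that the two periods agree, and put $\mu=\mu_+-\mu_-$. Since $\theta_3^2=\theta_2^2$, we have $e_{T_+}(j,\chi)=e_{T_-}(j,\chi)$ for all $\chi\neq1$. Hence $\mu=\mu^{(0)}$ on locally polynomial functions of degree $\leq d$, and \eqref{Averaging} gives
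\[
|\mu(\phi_{a,n,d})|=p^{n-1}\big|\mu\big((z-a)^d\big)\big| .
\]
Suppose that $\mu_+$ and $\mu_-$ both have growth $\leq r$, with $r<d+1$. Then the left-hand side is $O(p^{n(r-d)})$, so $\mu((z-a)^d)=0$ for all $a\in\Zp^\times$. This expression is a polynomial in $a$, so its constant term $\mu(z^d)$ vanishes.

On the other hand, put $s=s_d=\frac{d+1}{2}\geq\frac32$. Then $\Lambda(\pi\times\sigma,s)\neq0$, because the Euler product converges absolutely. The $\theta_i$ and $\xi_k$ have complex absolute value $1$ (see \cite{Weissauer} for $\pi$). Write $z_k=p^{-s}\theta_2\xi_k$. Then
\[
e_{T_\pm}(d,1)=e'\cdot\prod_{k=1}^2\Big(1-\frac1p\pm\Big(z_k-\frac1{pz_k}\Big)\Big),\qquad e'=\prod_{k=1}^2\Big(1-\frac{p^{s-1}}{\theta_1\xi_k}\Big)\Big(1-\frac{\theta_4\xi_k}{p^{s}}\Big)\neq0 .
\]
It follows that
\[
e_{T_+}(d,1)-e_{T_-}(d,1)=2e'\Big(1-\frac1p\Big)(z_1+z_2)\Big(1-\frac1{pz_1z_2}\Big).
\]
This is non-zero, since $\xi_1+\xi_2\neq0$ and $pz_1z_2$ has complex absolute value $p^{1-2s}\neq1$. As $\mathcal{Z}_S(d,1)\neq0$, we conclude that $\mu(z^d)\neq0$. This contradiction proves Theorem \ref{ThmC}(1). \qed

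\subsection{Examples}

Let $p=5$, and let $k\geq4$ be even. Let $\psi_1$ and $\psi_2$ be the Hecke characters of the elliptic curves $y^2=x^3-x$ and $y^2+y=x^3$, which have complex multiplication by $\mathbb{Q}(i)$ and $\mathbb{Q}(\sqrt{-3})$. Let $f_1$ and $f_2$ be the newforms attached to $\psi_1^{k+1}$ and $\psi_2^{k-1}$. They have weights $k+2$ and $k$, trivial characters, and levels which are powers of $2$ and $3$. The prime $5$ splits in the first field and is inert in the second. So $f_1$ is ordinary at $5$, and $a_5(f_2)=0$.

Let $\pi$ be the globally generic Yoshida lift of $(f_1,f_2)$, that is, the theta lift from $\opn{GO}(2,2)$ \cite{Roberts}. It is cuspidal and non-CAP, of weight $(k_1,k_2)=(k+1,3)$. Its Hecke parameters at $5$ are the unit root $\alpha_1$ of $f_1$, the numbers $\alpha_2=-\alpha_3=5\sqrt{-5^{k-1}}$, and $\alpha_4=5^{k+1}/\alpha_1$. They are distinct. Both $(\alpha_1,\alpha_2)$ and $(\alpha_1,\alpha_3)$ are $p$-stabilisations of small slope, since $0<k_2-2$ and $\frac{k+1}{2}<k_1-1$. Both have Klingen slope
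\[
h=\tfrac{k-1}{2}.
\]

Let $\sigma$ correspond to the weight one newform of level $31$ attached to the splitting field of $X^3+X+1$, which has Galois group $S_3$. This polynomial is irreducible modulo $5$, so $\xi_1$ and $\xi_2$ are the two primitive cube roots of unity. Thus $\sigma_5$ is $p$-regular and $\xi_1+\xi_2\neq0$. The only quadratic subfield of the splitting field is $\mathbb{Q}(\sqrt{-31})$, so $\sigma$ has no real multiplication. The levels of $\pi$ and $\sigma$ are coprime, so by \cite[Remark 5.4.2]{GR} we may choose the tame data with $\mathcal{Z}_S(d,1)\neq0$.

The hypotheses of Theorem \ref{ThmB} therefore hold for both $p$-stabilisations, and $d=k-2\geq2$. We have $d+1=2h$. By Theorem \ref{ThmC}(1), for at least one of the two $p$-stabilisations, the specialisation of $\mathscr{L}_p$ at $(\pi,\sigma)$ does not have growth $\leq r$ for any $r<2h$. The same is then true of $\mathscr{L}_p$. This proves Theorem \ref{ThmC}(2). \qed

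\begin{remark}\label{GapRemark}
For $k=6$ we obtain a $p$-adic L-function of weight $((7,3),1)$ with $h=\frac52$ and order exactly $5$, whereas $h+2=\frac92$. The difficulty in \cite[\S7]{GR} appears to lie in its last step, where a power of $p$ is chosen so as to make the class $\eta^{(1)}$ integral in cohomology with support in $\mathcal{Z}$ itself. The complement of $\mathcal{Z}$ is not quasi-compact, so this cohomology need not commute with inverting $p$. We enlarge the support to $\mathsf{Z}_b$ instead. The Eisenstein series must then be bounded on a region of definite size, and this is where $2n$ powers of the Klingen eigenvalue enter.
\end{remark}

\end{document}
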